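# Local rates and limit laws for the maximum likelihood estimator of an arbitrary convex hazard function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonparametric maximum likelihood estimator (MLE) of a convex hazard function at a fixed point, assuming nothing beyond convexity. At every interior point of the support, the MLE converges at an explicit rate that matches a two-point lower bound for the true hazard. Wherever the hazard is positive, we also identify all limit distributions of the estimator and its derivative. The results cover corners, linear stretches and their endpoints, and arbitrary degrees of flatness.

## 1. Introduction

The hazard rate of a lifetime often falls at first, levels off, and then rises with age. Convexity is a simple way to encode this bathtub shape, and it leads to an estimator that needs no bandwidth. Many natural convex hazards, however, are not smoothly curved. The exponential and Rayleigh hazards are affine, and piecewise models have flat stretches and corners. We ask how the estimator behaves at an arbitrary point of an arbitrary convex hazard.

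Let $X_1,\dots,X_n$ be i.i.d. with density $f_0$, survival function $S_0$ and cumulative hazard $H_0$. Assume that the hazard $h_0$ is convex on $(0,T_0)$, where $T_0=\inf\{t:S_0(t)=0\}$. Write $\mathbb F_n$ for the empirical distribution function and $\mathbb S_n=1-\mathbb F_n$. The MLE $\hat h_n$ of Jankowski and Wellner [9] minimizes

$$\varphi_n(h)=\int_0^{X_{(n)}}h\,\mathbb S_n\,dt-\frac1n\sum_{i=1}^{n-1}\log h(X_{(i)})$$

over the non-negative convex functions on $[0,X_{(n)})$. We use three facts from [9, Propositions 2.1 and 2.6, Theorem 3.1]: the MLE exists, it has finitely many linear pieces, and it converges to $h_0$ almost surely, uniformly on compact subsets of $(0,T_0)$.

The main theorem of [9] gives the limit law of $n^{2/5}(\hat h_n(x_0)-h_0(x_0))$ when $h_0(x_0)>0$ and $h_0''$ is continuous and positive near $x_0$. It builds on [7, 8], and is the basis of the confidence intervals for hazards in [5].

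More is known for other convexity-constrained estimators. Smooth points at which the first non-zero higher derivative has even order are treated in [1, 6]. Chen and Wellner [4] obtain root-$n$ limits for least squares estimators inside a linear stretch; see also [6]. At corners and at the ends of a linear stretch, they obtain the optimal rate up to a factor $\sqrt{\log\log n}$, without a limit law. Cai and Low [2] introduce a benchmark for each individual convex function, and attain it in white noise with a specially constructed estimator. A theory for general local behavior exists under monotonicity [3, 10], where the estimator has an explicit formula. We know of no counterpart under convexity.

Fix $x_0\in(0,T_0)$ and $b^*>0$ with $[x_0-b^*,x_0+b^*]\subset(0,T_0)$. Put $\sigma^2=h_0(x_0)/S_0(x_0)$ and

$$\psi(b)=h_0(x_0+b)+h_0(x_0-b)-2h_0(x_0),\qquad 
\epsilon_n(b)=\begin{cases}\sigma/\sqrt{nb},&h_0(x_0)>0,\\ 1/(nb),&h_0(x_0)=0.\end{cases}$$

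Let $b_n$ be the largest $b\le b^*$ with $\psi(b)\le\epsilon_n(b)$, and let $r_n=\epsilon_n(b_n)$.

**Theorem 1.1.** *For every convex hazard $h_0$ and every $x_0\in(0,T_0)$,*

$$\hat h_n(x_0)-h_0(x_0)=O_p(r_n).$$

*If $h_0(x_0)>0$, the error is not $o_p(r_n)$ along any subsequence.*

Theorem 3.1 gives the matching lower bound. To describe the limit laws, we extend the invelope of [7].

**Definition 1.2.** *Let $U\ni0$ be an open interval, $w$ a positive continuous function on $U$, and $g$ a finite convex function on $U$. With $W$ a two-sided Brownian motion, put*

$$B(t)=\int_0^t\sqrt w\,dW,\qquad Y(t)=\int_0^t\Big\{B(s)+\int_0^s gw\Big\}ds.$$

*A function $\mathcal I\in C^2(U)$ is an invelope for $(U,w,g)$ if:*

1. *$\mathcal I\ge Y$;*
2. *$\hat g=\mathcal I''/w$ is convex;*
3. *$\int_U(\mathcal I-Y)\,d\hat g'=0$;*
4. *the contact set $\{\mathcal I=Y\}$ accumulates at both ends of $U$.*

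**Theorem 1.3.** *Suppose that $h_0(x_0)>0$, and let $s_0$ be a subgradient of $h_0$ at $x_0$. Consider the following two situations.*

*(a) Let $\beta_n\to0$, $n\beta_n\to\infty$ and $\rho_n=\sigma/\sqrt{n\beta_n}$. Suppose that, possibly along a subsequence,*

$$g_n(t)=\rho_n^{-1}\{h_0(x_0+\beta_nt)-h_0(x_0)-s_0\beta_nt\}\to g(t)\in[0,\infty].$$

*Here $g\not\equiv0$ is convex, the interior $U$ of $\{g<\infty\}$ contains $0$, and convergence is not required at the ends of $U$. Take $w=1$.*

*(b) Suppose that $h_0$ is affine near $x_0$, and let $(a,c)\ni x_0$ be the maximal open interval on which it is affine. Take $U=(a-x_0,c-x_0)$, $w=(S_0/h_0)(x_0+\cdot)$, $g=0$, $\beta_n=1$ and $\rho_n=n^{-1/2}$.*

*In both situations the invelope for $(U,w,g)$ exists and is almost surely unique, $\hat g$ is almost surely affine near $0$, $P(\hat g(0)\ne0)>0$, and*

$$\begin{pmatrix}\rho_n^{-1}(\hat h_n(x_0)-h_0(x_0))\\ \beta_n\rho_n^{-1}(\hat h_n'(x_0)-s_0)\end{pmatrix}\to_d\begin{pmatrix}\hat g(0)\\ \hat g'(0)\end{pmatrix}.$$

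*The two situations are exhaustive: if (b) fails, every subsequence has a further subsequence along which (a) holds with $\beta_n=b_n$ and $\rho_n=r_n$.*

The choice $\beta_n=(\sigma^2/n)^{1/(2\alpha+1)}$ gives the following special case.

**Corollary 1.4.** *Suppose that $h_0(x_0)>0$ and*

$$h_0(x_0+t)=h_0(x_0)+s_0t+(A_\pm+o(1))|t|^\alpha\quad\text{as }t\to0\pm,$$

*where $\alpha\ge1$ and $A_+,A_-\ge0$ are not both zero. Let $\hat g$ correspond to $(\mathbb R,1,A_+t_+^\alpha+A_-t_-^\alpha)$. Then, jointly,*

$$(n/\sigma^2)^{\frac{\alpha}{2\alpha+1}}(\hat h_n(x_0)-h_0(x_0))\to_d\hat g(0),\qquad (n/\sigma^2)^{\frac{\alpha-1}{2\alpha+1}}(\hat h_n'(x_0)-s_0)\to_d\hat g'(0).$$

When $\alpha=2$ and $A_+=A_-$, scaling so that $g(t)=12t^2$ recovers the theorem of [9], now assuming only a second-order expansion at $x_0$.

The two cases left open in [9] are also settled. At a corner where $h_0(x_0)>0$, the rate is $n^{1/3}$, as anticipated there, and Corollary 1.4 gives the limit law. The rate $n^{1/2}$ was conjectured in [9] for $h_0''(x_0)=0$. By Theorem 1.1, when $h_0(x_0)>0$ this rate holds if and only if $h_0$ is affine near $x_0$.

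At a zero of $h_0$ the rate is different. For example, $h_0(x_0+t)=|t|^\alpha$ gives $r_n\asymp n^{-\alpha/(\alpha+1)}$. We do not identify the limit law at zeros. All statements concern a fixed $h_0$.

Section 2 characterizes the MLE on each linear piece, derives deterministic error bounds, and proves uniqueness of the invelope. Section 3 contains the lower bound. Theorems 1.1 and 1.3 are proved in Section 4.

## 2. Characterizations and uniqueness

Throughout, $C$ is a positive constant that may change from line to line, and $\operatorname{osc}(B,J)=\sup_{s,t\in J}|B(s)-B(t)|$. We repeatedly use the integration by parts bound

$$\Big|\int_J\chi\,dB\Big|\le\Big(\sup_J|\chi|+\operatorname{TV}_J(\chi)\Big)\operatorname{osc}(B,J).$$

### 2.1. The estimator on a linear piece

The *touchpoints* are the points where $\hat h_n$ changes slope, together with $0$ and $X_{(n)}$. A *piece* is an open interval between consecutive touchpoints. Put $e=\hat h_n-h_0$ and $M=\mathbb F_n-\int_0^\cdot h_0\mathbb S_n\,dt$. On a piece where $\hat h_n$ equals an affine function $\ell\not\equiv0$, define

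$$d\nu=\mathbb S_n\,dt-d\mathbb F_n/\ell=(e\,\mathbb S_n\,dt-dM)/\ell .$$

**Lemma 2.1.** *On such a piece $I=(u,v)$, we have $\int_I\phi\,d\nu\ge0$ for every integrable convex $\phi$, with equality if $\phi$ is affine. In particular,*

$$\int_Ie\,\mathbb S_n\,dt=M(I).\tag{2.1}$$

*None of $X_{(1)},\dots,X_{(n-1)}$ is an endpoint of $I$.*

**Proof.** Let $h^*$ be the maximum of $0$ and the affine functions belonging to the other pieces. For convex Lipschitz $\phi$, the function $h_\varepsilon=\max(\ell+\varepsilon\phi,h^*)$ is non-negative and convex. As $\varepsilon\downarrow0$, the quotient $(h_\varepsilon-\hat h_n)/\varepsilon$ converges boundedly to $\phi$ on $I$, to $0$ off $[u,v]$, and to $\phi_+$ at an endpoint of $I$ lying in $(0,X_{(n)})$. Differentiating $\varphi_n(h_\varepsilon)$ gives

$$\int_I\phi\,d\nu\ge\frac1n\sum_{i<n:\ X_{(i)}\in\{u,v\}}\frac{\phi_+(X_{(i)})}{\hat h_n(X_{(i)})}.$$

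The choices $\phi=\pm1$ show that the sum is empty. A general $\phi$ is an increasing limit of convex Lipschitz functions. Finally, $\phi=\pm\ell$ gives (2.1). □

### 2.2. Deterministic bounds

The next lemma applies to both the MLE and the invelope. Let $f,\hat f$ be continuous convex functions on $[p,q]$, and write $e=\hat f-f$. Let $\kappa^{-1}\le w\le\kappa$, let $B$ be càdlàg, and set

$$G(t)=\int_p^tew\,ds-B(t)+B(p),\qquad D(t)=\int_p^tG\,ds.$$

We assume the following condition.

**(H)** $D\ge0$, and there is a closed set $\mathcal T\ni p,q$ such that $D=G=0$ on $\mathcal T$, $B$ is continuous at the points of $\mathcal T$, and $\hat f$ is affine on each component of $[p,q]\setminus\mathcal T$.

On a component $I=(u,v)$ the function $e$ is concave, and

$$0\le D(x)=\int_u^x(x-t)\,dG(t)=\int_x^v(t-x)\,dG(t).\tag{2.2}$$

Moreover, $\int_I\phi\,dG=\int_ID\,d\phi'\ge0$ for convex piecewise affine $\phi$. Put

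$$\Omega(x,R)=\sup_{L\ge R}L^{-1}\operatorname{osc}(B,[x-L,x+L]\cap[p,q]).$$

**Lemma 2.2.** *Under (H), the following hold with $C$ depending only on $\kappa$.*

*(i) On each component $I$, $e\le C\operatorname{osc}(B,I)/|I|$.*

*(ii) If $\operatorname{dist}(x,\mathcal T)\ge R$, then $|e(x)|\le C\Omega(x,R)$.*

*(iii) If $\operatorname{dist}(x,\mathcal T)\le R$, then $D(x)\le CR^2\Omega(x,R)$.*

*(iv) If $[x-b,x+b]\subset[p,q]$, then*

$$|e(x)|\le C\{f(x+b)+f(x-b)-2f(x)+\Omega(x,b)\}.$$

**Proof.** (i) Suppose that $m=\sup_Ie>0$, and write $\{e>0\}\cap I=(\alpha,\beta)$. We use the tent function $\phi(t)=\min(t-\alpha,\beta-t)$; perturbations of this kind go back to [11]. Concavity of $e$ gives $e\phi\ge m\phi^2/|I|$ throughout $I$, and $\int_I\phi^2\ge|I|^3/48$. Since $\phi$ is concave,

$$\frac{m|I|^2}{48\kappa}\le\int_I\phi ew\le\int_I\phi\,dB\le C|I|\operatorname{osc}(B,I).$$

(ii) The upper bound follows from (i). If $e(x)=-m<0$, then $e\le-m$ on $(u,x)$ or on $(x,v)$. In the first case, (2.2) gives $m(x-u)^2/(2\kappa)\le(x-u)\operatorname{osc}(B,[u,x])$. The second case is symmetric.

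(iii) Use (2.2) on the shorter side of $x$, whose length is $d\le\min(R,|I|)$. By (i),

$$D(x)\le Cd^2\operatorname{osc}(B,I)/|I|+d\operatorname{osc}(B,I\cap[x-d,x+d]).$$

This is at most $CR^2\Omega(x,R)$, whether $|I|\ge R$ or $|I|<R$.

(iv) Let $\psi$ be the second difference in the statement, and let $\Omega=\Omega(x,b)$. After subtracting a supporting line from $f$ and $\hat f$, we have $f(x)=0$ and $0\le f\le\psi$ on $[x-b,x+b]$.

Let $|y-x|\le b/2$. By convexity, $\hat f\ge\hat f(y)$ on one of the two intervals of length $b/2$ with endpoint $y$. Divide that interval into thirds. If the two outer thirds contain points $t_1<t_2$ of $\mathcal T$, then $\int_{t_1}^{t_2}ew=B(t_2)-B(t_1)\le b\Omega$. Otherwise, an outer third lies in a component of length at least $b/6$, and $e\le C\Omega$ on it by (i). In both cases,

$$\hat f(y)\le A:=\psi+C\Omega.$$

For the lower bound, suppose that $m=-\hat f(x)>A$. Convexity gives $e\le-(m-A)/2$ on $[x-b/4,x+b/4]$. If some $t_1\in\mathcal T$ is within $b/8$ of $x$, then

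$$0\le D(t_1+b/8)\le-(m-A)b^2/C+Cb^2\Omega,$$

so $m\le A+C\Omega$. If there is no such point, apply (ii). □

**Remark 2.3.** By [8, Lemma 2.2 and Corollary 2.1], the least squares estimator of a convex decreasing density satisfies (H) with $w=1$ and $B$ the centered empirical distribution function. Here $\Omega(x_0,b)=O_p((nb)^{-1/2})$, so (iv) also removes the factor $\sqrt{\log\log n}$ from the density bounds of [4].

### 2.3. Uniqueness of the invelope

In situation (b), call a finite end *null* if $h_0$ tends to zero there, and *regular* otherwise.

**Proposition 2.4.** *In both situations of Theorem 1.3, almost every path of $B$ has at most one invelope.*

**Proof.** An invelope satisfies (H) between any two contact points, with $f=g$, $\hat f=\hat g$ and $D=\mathcal I-Y$. We first bound $D$ near the ends of $U$, and then show that two different invelopes would violate these bounds.

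*Windows.* We cover a neighborhood of each end by consecutive intervals $J_k$.

- At a finite end, $J_k$ consists of the points whose distance from the end lies in $[2^{-k-1},2^{-k}]$.
- At an infinite end in (a), $J_k=\pm[2^k,2^{k+1}]$.
- At an infinite end in (b), $J_k=\{t:k\le H_0(x_0+t)\le k+1\}$.

Adjacent windows have comparable lengths, and $w$ varies by a bounded factor over them. Write $w(J)=\int_Jw$. By the Borel–Cantelli lemma, almost surely

$$\operatorname{osc}(B,J_k)\le C\sqrt{w(J_k)\log k}\tag{2.3}$$

for large $k$. We claim that every invelope satisfies, for large $k$,

$$\sup_{J_k}D\le C|J_k|\sqrt{w(J_k)\,k\log k}.\tag{2.4}$$

In (a), and at a regular end in (b), each $t\in J_k$ lies within $R=2|J_k|$ of a contact point. Summing (2.3) over windows gives $\Omega(t,R)\le C\sqrt{(\log k)/R}$ when $p,q$ are near the end. Lemma 2.2(iii) then yields (2.4).

In the other two cases $g=0$. Let $t\in J_k$ lie in a component $I=(u,v)$ of $\{D>0\}$. If $I$ contains no whole window, divide $w$ and $B$ by $w(t)$ and apply Lemma 2.2(iii) on $[u,v]$. This gives $D(t)\le C|I|\operatorname{osc}(B,I)$, which suffices. We may therefore assume that $I$ contains a window. We shall use the normal equations $\int_IP\hat gw=\int_IP\,dB$, valid for affine $P$.

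*Infinite end in (b).* Here $h_0$ is non-decreasing, so $|J_{j+1}|\le|J_j|$ and $w(J_{j+1})\le w(J_j)/2$. For affine $P$ and $y\in J_j$, summing (2.3) gives

$$\Big|\int_y^vP\,dB\Big|\le C\{|P(y)|+|J_j||P'|\}\sqrt{w(J_j)\log j}.$$

Take $y=u$ and $P=\hat g|_I$. Since $I$ contains $J_j$ or $J_{j+1}$, the right side is at most $C(\log k\int_I\hat g^2w)^{1/2}$. Hence $\int_I\hat g^2w\le C\log k$. Now write $D(t)=\int_t^v(s-t)(\hat gw\,ds-dB)$. Applying Cauchy–Schwarz to the first term and the last display to the second gives (2.4).

*Null end.* Choose coordinates in which the end is $0$ and $w(s)\asymp1/s$ for small $s>0$. Put $\tau_s=\log(1/s)$, so that $\tau_t\asymp k$. The law of the iterated logarithm and (2.3) give, for small $y<s$,

$$|B(s)|\le C\sqrt{\tau_s\log\tau_s},\qquad \Big|\int_y^sz\,dB(z)\Big|\le Cs\sqrt{\log\tau_s}.$$

Write $\hat g(s)=\theta_1+\theta_2s$ on $I$, and let $\Lambda=\log(v/u)\ge\log2$. The Gram matrix of $(1,s/v)$ in $L_2(I,w)$ has determinant of order $\Lambda$, and all its entries except the first are of order one. The normal equations therefore give

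$$|\theta_1|\le C\sqrt{\tau_u\log\tau_u}/\Lambda,\qquad v|\theta_2|\le C|\theta_1|+C\sqrt{\log k}.$$

Since $D(t)=-\int_I\min(s,t)(\hat gw\,ds-dB)$,

$$D(t)/t\le C|\theta_1|\{1+\log(v/t)\}+C\sqrt{k\log k}.$$

If $\tau_u\le2\tau_t$, use $1+\log(v/t)\le C\Lambda$. Otherwise, use $\Lambda\ge\tau_u/2$ and $1+\log(v/t)\le Ck$. Either way, $D(t)\le Ct\sqrt{k\log k}$, which is (2.4).

*An energy inequality.* Given two invelopes, put $\Delta=D_1-D_2$, $e=\hat g_1-\hat g_2$ and $E=\Delta'e-\Delta e'$. Then $\Delta''=we$, and conditions 1–3 of Definition 1.2 give $\Delta\,de'\le0$. Consequently,

$$dE=we^2dt-\Delta\,de'\ge we^2dt.\tag{2.5}$$

We show that $E\le0$ by a Caccioppoli-type estimate. Consider a window $J_k$ at the right end. Map it affinely onto $[0,1]$, multiply $e$ by $\sqrt{w(J_k)}$, and divide $\Delta$ by $|J_k|\sqrt{w(J_k)}$. This leaves $E$ unchanged. In the new units, $w\asymp1$ and $|\Delta|\le K:=C\sqrt{k\log k}$.

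Let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Put $\pi=-(\zeta^4)'$ and $y=\|\zeta^2e\|_2$. By (2.5) and two integrations by parts,

$$E(0)+y^2/C\le\int\pi E=\int(2\pi\Delta'+\pi'\Delta)e\le Cy(\|\zeta\Delta'\|_2+K).$$

The mean value theorem on $[0,1/2]$ gives $|\Delta'(0)|\le C(K+y)$. Hence

$$\|\zeta\Delta'\|_2^2=-\Delta(0)\Delta'(0)-\int\Delta(\zeta^2\Delta')'\le CK(K+y+\|\zeta\Delta'\|_2),$$

so that $\|\zeta\Delta'\|_2\le C(K+\sqrt{Ky})$. Young's inequality now yields $E(0)\le CKy-y^2/C$.

If $E(0)>0$, it follows that $E(0)\le CK^2$ and that $E(1)-E(0)\ge y^2/C\ge E(0)^2/(CK^2)$. Therefore

$$\frac1{E(0)}-\frac1{E(1)}\ge\frac1{Ck\log k}.$$

If $E$ were positive anywhere, it would be positive on all later windows. Summing over these windows would contradict $\sum1/(k\log k)=\infty$.

Thus $E\le0$, and reflection gives $E\ge0$. By (2.5), $e=0$, so $\Delta$ is affine. Arbitrarily near an end, $\Delta$ takes both non-positive and non-negative values, at the contact points of the two invelopes. Hence $\Delta=0$. □

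## 3. Asymptotic lower bounds

The following is a hazard analogue of the two-point benchmark in [2].

**Theorem 3.1.** *For every convex hazard $h_0$ and every $x_0\in(0,T_0)$, there are $\eta>0$ and convex hazards $h_n$ such that every sequence of estimators $\theta_n$ satisfies*

$$\liminf_{n\to\infty}\max_{h\in\{h_0,h_n\}}P_h\big(|\theta_n-h(x_0)|\ge\eta r_n\big)\ge\eta.$$

**Proof.** By [12, Theorem 2.2], it suffices to find $h_n$ with $h_n(x_0)-h_0(x_0)\ge r_n/C$ for which the Kullback–Leibler divergence between the samples stays bounded. When $h_n\ge h_0$, this divergence is

$$n\int S_0\Big\{h_0\log\frac{h_0}{h_n}+h_n-h_0\Big\}\le n\int S_0\min\Big\{\frac{(h_n-h_0)^2}{2h_0},\,h_n-h_0\Big\}.$$

If $h_0$ is not affine near $x_0$, then $b_n\to0$ and $\psi(b_n)=r_n$ for large $n$. Replace $h_0$ by its chord on $[x_0-b_n,x_0+b_n]$. This raises the value at $x_0$ by $r_n/2$, and no value by more than $r_n$. The divergence is at most $2+o(1)$.

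If $h_0$ is affine and positive near $x_0$, then $r_n\asymp n^{-1/2}$, and we take $h_n=(1+n^{-1/2})h_0$. If $h_0$ vanishes near $x_0$, then $r_n\asymp1/n$ and $\int S_0<\infty$, and we take $h_n=h_0+1/n$. □

## 4. Rates of convergence

### 4.1. Two auxiliary estimates

The process $M$ is a martingale, and $E(\int\omega\,dM)^2=n^{-1}\int\omega^2f_0$ for deterministic $\omega$. The first lemma is an inequality of Hájek–Rényi type.

**Lemma 4.1.** *Fix $x$, $\tau>0$ and a function $\omega$, and put $V(t)=|\int_x^t\omega^2f_0|$. There is a random variable $\xi_n$, with $E\xi_n^2$ bounded by an absolute constant, such that whenever $V(t)<\infty$,*

$$\Big|\int_x^t\omega\,dM\Big|\le\xi_n\frac{\tau+V(t)}{\sqrt{n\tau}}.$$

**Proof.** We have $\int\omega^2f_0/(\tau+V)^2\le2/\tau$. Doob's inequality therefore bounds the oscillation of $\int\omega(\tau+V)^{-1}dM$ by $C/\sqrt{n\tau}$ in $L_2$. Integrate by parts, using that $V$ is monotone on each side of $x$. □

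**Lemma 4.2.** *Let $Z_j=\int\omega_j\,dB$ be Gaussian integrals, and let $d_j>0$ satisfy $\operatorname{sd}(Z_j)/d_j\to\infty$. Suppose there is a point, possibly infinite, such that the increments of $B$ outside any neighborhood of it contribute $O(d_j)$ to $Z_j$ almost surely. Then $\sup_jZ_j/d_j=\infty$ almost surely.*

*Suppose further that $(Z_{nj})_j\to(Z_j)_j$ in finite-dimensional distributions, and that on events $A_n$,*

$$Z_{nj}\le\Gamma_nd_j+o_p(1)\quad\text{for each }j,$$

*where $\Gamma_n=O_p(1)$ does not depend on $j$. Then $P(A_n)\to0$.*

**Proof.** By Fatou's lemma, $\limsup_jZ_j/d_j=\infty$ with probability at least $1/2$. This is a tail event for the independent increments of $B$, so it has probability one. For the second claim,

$$\limsup_nP(A_n)\le\limsup_nP(\Gamma_n>y)+P\Big(\max_{j\le J}Z_j/d_j\le y+1\Big).$$

Let $J\to\infty$ and then $y\to\infty$. □

### 4.2. Touchpoints and the rate where the hazard is positive

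The weight $\mathbb S_n/\hat h_n$ degenerates at infinity and near zeros of $h_0$. The next lemma keeps the relevant pieces away from these regions.

**Lemma 4.3.** *Let $(a,c)$ be a maximal open interval on which $h_0$ is affine, and suppose that $h_0>0$ on it. Let $t_0\in(a,c)$, and let $t_n\in(a,c)$ tend to $a$ or to $c$. The event $A_n$ that there is no touchpoint between $t_0$ and $t_n$ satisfies $P(A_n)\to0$.*

By a diagonal argument, this is equivalent to the following. For each $\varepsilon>0$ there is a fixed $t_1$ between $t_0$ and the given end such that, for large $n$, a touchpoint lies between $t_0$ and $t_1$ with probability at least $1-\varepsilon$.

**Proof.** We work on $A_n$. Let $I=(u,v)$ be the piece containing the interval between $t_0$ and $t_n$, with affine function $\ell$. Let $\bar h$ be the affine extension of $h_0|_{(a,c)}$. Write

$$e=\lambda-\gamma,\qquad\lambda=\ell-\bar h,\qquad\gamma=h_0-\bar h\ge0,$$

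and let $\|\lambda\|$ be the larger of the absolute values of the two coefficients of $\lambda$. By consistency, $\|\lambda\|=o_p(1)$, and $I$ extends beyond a finite end by at most $o_p(1)$.

*Step 1: the part of $I$ outside $(a,c)$.* Suppose that $v>c$; the left end is symmetric. If $c$ is regular, then $\ell$ and $\mathbb S_n$ are bounded away from $0$ and $\infty$ near $c$. Lemma 2.1 with $\phi=(t-c)_+$ and monotonicity of $\gamma$ give

$$\frac{v-c}2\int_c^v\gamma\le\int_c^v(t-c)\gamma\le C(v-c)^2\|\lambda\|+C(v-c)\sup|M|.$$

If $c$ is null, then $\ell(v)\ge0$ forces $v-c\le C\|\lambda\|$. Since $h_0$ is Lipschitz near $c$, we get $\int_c^v\gamma\le C\|\lambda\|^2$. In all cases,

$$\int_I\gamma=O_p(n^{-1/2})+o_p(1)\|\lambda\|.\tag{4.1}$$

*Step 2: a one-sided bound.* Fix $\delta>0$. Suppose that $s$ lies in a fixed compact subset of $(a,c)$, that $s-u\ge\delta$, and that $e\le-m<0$ on $(u,s)$. Here $s$ and $m$ may be random. On $(u,s)$ we have $h_0>m$ and $1/\ell\ge(1+m/h_0)/h_0$. Lemma 2.1 with $\phi=(s-t)_+$ gives

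$$m\Lambda\le\Big|\int_u^s\frac{s-t}{1+t}\Big(1+\frac m{h_0}\Big)\omega\,dM\Big|,\qquad\Lambda=\int_u^s(s-t)\frac{\mathbb S_n}{h_0}\,dt,\quad\omega=\frac{1+t}{h_0}.$$

The factor multiplying $\omega$ has bounded supremum and variation. Apply Lemma 4.1 with $x=t_0$. With probability tending to one, $\Lambda\ge1/C$ and $V\le C\Lambda$ on $(u,s)$. Hence, for any deterministic $\tau>0$,

$$m\le C(1+\tau/\Lambda)\,\xi_n/\sqrt{n\tau}.\tag{4.2}$$

The same argument applies on $(s,v)$; when $c=\infty$, $V$ is bounded there. Taking $\tau=1$ gives $m=O_p(n^{-1/2})$.

*Step 3: $\|\lambda\|=O_p(n^{-1/2})$.* Let $\bar t$ be the mean of the density proportional to $\mathbb S_n1_I$. With probability tending to one, this density is bounded and so is $\bar t$. Thus $\bar t$ is at distance at least $3\delta$ from both ends of $I$, for some fixed $\delta>0$. By (2.1) and (4.1),

$$|\lambda(\bar t)|=O_p(n^{-1/2})+o_p(1)\|\lambda\|.$$

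On one of $(u,\bar t-\delta)$ and $(\bar t+\delta,v)$ we have $e\le\lambda(\bar t)-\delta|\lambda'|$. Step 2 gives $\delta|\lambda'|\le|\lambda(\bar t)|+O_p(n^{-1/2})$, and the claim follows.

*Step 4: regular and infinite ends.* Suppose that $t_n\to c$, so that $v\to c$. We have $\ell/\bar h\to1$ uniformly on $(t_0,v)$. When $c=\infty$, this uses Step 3 and $v\le X_{(n)}=O_p(\log n)$. The ratio $\ell/\bar h$ is also monotone. For fixed $t\in(t_0,c)$, the inequalities $\int_t^v(s-t)\,d\nu\ge0$ and $e\le\lambda$ therefore give

$$\sqrt n\int_t^c(s-t)\frac{dM}{h_0}\le\Gamma_nd(t)+o_p(1),\qquad d(t)=\int_t^c(s-t)(1+s)\frac{S_0}{h_0}\,ds.$$

Here $\Gamma_n=O_p(1)$ does not depend on $t$, and Doob's inequality justifies replacing $v$ by $c$. The left side converges to a Gaussian integral with variance $\int_t^c(s-t)^2S_0/h_0$. By Cauchy–Schwarz, its standard deviation divided by $d(t)$ tends to infinity as $t\to c$. Lemma 4.2 gives $P(A_n)\to0$. A regular left end is treated in the same way.

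*Step 5: null ends.* Choose coordinates in which the end is $0$ and $\bar h$ is a positive multiple of $s$. Then $u\le t_n\to0$. Write $\lambda(s)=\theta_1+\theta_2s$.

If $\theta_1<0$, then $u>0$, and $e\le\theta_1+\eta|\theta_2|$ on $(u,\eta)$ for each small fixed $\eta$. In (4.2) we now have $\Lambda\to\infty$, so $\tau$ can be taken arbitrarily large. Letting $\eta\downarrow0$ shows that $(\theta_1)_-=o_p(n^{-1/2})$.

Fix $t\in(0,t_0)$ and put $\chi=\min(1,\ell(t)/\ell)$. Lemma 2.1 with $\phi=-\min(\ell,\ell(t))$ gives

$$\int_I\chi\,dM\ge\int_I\chi e\,\mathbb S_n\ge-(\theta_1)_-\int_I\mathbb S_n-|\theta_2|\int_I\chi|s|\,\mathbb S_n-\int_I\chi\gamma.$$

With probability tending to one, $\chi(s)\le2t/s$ for $s\ge t$. Together with Steps 1 and 3, this bounds the right side below by $-t\,O_p(n^{-1/2})-o_p(n^{-1/2})$, where the $O_p$ term does not depend on $t$. The part of $\int_I\chi\,dM$ beyond $t_0$ is likewise $t\,O_p(n^{-1/2})$. On $(0,t_0)$, $\chi$ converges to $\min(1,t/s)$ uniformly and in variation. Therefore

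$$-\sqrt n\int_0^{t_0}\min(1/t,1/s)\,dM(s)\le\Gamma_n+o_p(1).$$

The left side has a Gaussian limit with variance of order $\log(1/t)$. Lemma 4.2, with $d_j=1$, completes the proof. □

**Proof of the upper bound in Theorem 1.1 when $h_0(x_0)>0$.** Fix $\varepsilon>0$. There are $\delta>0$ and a compact interval $Q\subset(0,T_0)$, on which $h_0>0$, with the following property. For large $n$, with probability at least $1-\varepsilon$, there are touchpoints $p,q\in Q$ with $p<x_0-\delta$ and $q>x_0+\delta$. On a side of $x_0$ where $h_0$ is locally affine, this follows from Lemma 4.3. On a side where it is not, it follows from consistency.

By Lemma 2.1, condition (H) holds on $[p,q]$ with $\mathcal T$ the set of touchpoints and

$$f=h_0,\qquad\hat f=\hat h_n,\qquad w=\mathbb S_n/\hat h_n,\qquad dB=dM/\hat h_n.$$

With probability tending to one, $\kappa$ and the variation of the unimodal function $1/\hat h_n$ are bounded in terms of $Q$. Lemma 4.1 with $\omega=1_Q$ and $\tau=R$ gives, for each $x$ and $R$,

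$$\Omega(x,R)\le C\xi_n/\sqrt{nR}.\tag{4.3}$$

Now apply Lemma 2.2(iv) with $b=\min(b_n,\delta)$. □

### 4.3. The rate at a zero of the hazard

Let $h_0(x_0)=0$. By consistency or Lemma 4.3, there is a $T<T_0$ such that, with probability as close to one as we wish, $[x_0+b^*,T]$ contains a touchpoint and $\mathbb S_n(T)\ge c_0:=S_0(T)/2$. We work on this event.

Use the time variable $(x-x_0)/b_n$, and put $g=h_0/r_n$ and $\hat g=\hat h_n/r_n$. Since $nb_nr_n=1$, the counting process $N=n\mathbb F_n$ has intensity $g\mathbb S_n$. Also, $g\le1$ on $[-1,1]$. We must show that $P(\hat g(0)\ge y)$ is small for large $y$.

If $\hat g(0)\ge y$, then $\hat g\ge y$ on $[0,1]$ or on $[-1,0]$. If both outer thirds of that interval contain touchpoints, (2.1) gives $N[-1,1]\ge c_0y/3$. This has probability at most $6/(c_0y)$. Otherwise, some piece $I=(u,v)$ contains an interval $J\subset[-1,1]$ of length $1/3$ on which its affine function $\ell$ is at least $y$. Put

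$$m=\max_J\ell,\quad L=2+\max(|u|,|v|),\quad\mathcal H=\int_I(\sqrt\ell-\sqrt g)^2,\quad\Theta=mL^2+\int_Ig.$$

*A lower bound for $\mathcal H$.* Let $x$ be the midpoint of $J$, let $e=\ell-g$, and take $y\ge8$. Then $\ell(t)\le Cm(1+|t-x|)$, $e(x)\ge m/4$, and $e\ge m/8$ on the middle half of $J$.

By concavity, on each side of $x$ the points with $|e|<m/8$ lie at distances between $d$ and $3d$ from $x$, for some $d$. At all other points of $I$,

$$(\sqrt\ell-\sqrt g)^2\ge\frac{e^2}{2(2\ell+|e|)}\ge\frac m{C(1+|t-x|)}.$$

Hence $\mathcal H\ge m(\log L)/C$. Moreover, $g\le2\ell+2(\sqrt\ell-\sqrt g)^2$ gives $\Theta\le CmL^2+2\mathcal H$. Since $m\ge y$, these bounds imply, for large $y$,

$$\mathcal H\ge\frac y{C\log y}\log\Theta.\tag{4.4}$$

*A likelihood ratio bound.* We use the bracketing method of [13]. Define

$$\mathcal L(h)=\int\log(h/g)\,dN-\int(h-g)\mathbb S_n,$$

and let $h=\ell$ on $I$ and $h=g$ elsewhere. Lemma 2.1 with $\phi=g-\ell$ and the inequality $\log z\le z-1$ give $\mathcal L(h)\ge0$.

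Suppose that $R/2<\Theta\le R$, where $R\ge y$ is a power of two. The coefficients of $\ell$ are at most $CR$ in absolute value, and $I$ lies in the deterministic interval

$$I_R=\Big\{|t|\le R:\Big|\int_0^tg\Big|\le R+2\Big\}.$$

Partition $I_R$ into at most $R^C$ cells, each satisfying $\int(g+R^2)\le1$. From a fixed grid of $R^C$ affine functions, choose $\ell^+$ with $\ell\le\ell^+\le\ell+1/R$ on $I_R$. Let $h^+$ equal $\max(\ell^+,g)$ on the cells containing $u$ and $v$, $\ell^+$ on the cells between them, and $g$ elsewhere.

There are at most $R^C$ possible functions $h^+$. We have $h\le h^+$ and $\int(h^+-h)\le C$, so

$$\mathcal L(h^+)\ge-C,\qquad\int(\sqrt{h^+}-\sqrt g)^2\ge\mathcal H/2-C.$$

For fixed $h^+$, the variable

$$\exp\Big\{\tfrac12\mathcal L(h^+)+\tfrac12\int(\sqrt{h^+}-\sqrt g)^2\,\mathbb S_n\Big\}$$

is the likelihood ratio of the hazard $\sqrt{h^+g}$ to $g$, and so has mean at most one. On the event under consideration, it is at least $\exp(c_0\mathcal H/4-C)$. By (4.4) and Markov's inequality, the probability that such a piece exists is at most

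$$\sum_{R=2^j\ge y}CR^C(R/2)^{-y/(C\log y)}.$$

This tends to zero as $y\to\infty$, uniformly in $n$. Since $\hat h_n\ge0$, the upper bound in Theorem 1.1 follows. □

### 4.4. Limit distribution theory

We prove Theorem 1.3 by the scheme of [8, 9]: establish tightness, and then identify the limit through its characterization.

*Local processes.* In situation (a), set

$$\hat g_n(t)=\rho_n^{-1}\{\hat h_n(x_0+\beta_nt)-h_0(x_0)-s_0\beta_nt\},$$

$$w_n(t)=\sigma^2\frac{\mathbb S_n}{\hat h_n}(x_0+\beta_nt),\qquad B_n(t)=\frac{\sigma^2}{\rho_n\beta_n}\int_{x_0}^{x_0+\beta_nt}\frac{dM}{\hat h_n}.$$

In (b), use the same definitions with $\sigma^2$ replaced by $1$, and note that $g_n=0$ on $U$. Put $e_n=\hat g_n-g_n$, and let $G_n$ and $D_n$ be the corresponding functions in (H).

As in Section 4.2, (H) holds with probability at least $1-\varepsilon$ on an interval containing any given compact set. The compact set may be any subset of $\mathbb R$ in (a), and any subset of $U$ in (b). The bound (4.3) becomes $\Omega(t,R)\le C\xi_n/\sqrt R$.

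By consistency, $w_n\to w$ locally uniformly. Also, $h_0(x_0)/\hat h_n$ in (a), and $h_0/\hat h_n$ in (b), tend to $1$ uniformly and in variation on compact sets of the local variable. The martingale central limit theorem therefore gives $B_n\Rightarrow B$ locally uniformly, on $\mathbb R$ in (a) and on $U$ in (b).

*Tightness.* Lemma 2.2(iv) gives $\hat g_n(t)=O_p(1)$ for each $t\in U$. By convexity, $\hat g_n$ is tight for locally uniform convergence on $U$.

There is a touchpoint at distance $O_p(1)$ from $0$. In (b) this follows from Lemma 4.3. In (a), choose $R_0$ with $\liminf\{g_n(R_0)+g_n(-R_0)\}>0$. If $R\ge R_0$ and $[-2R,2R]$ contains no touchpoint, then $\hat g_n$ is affine there, while Lemma 2.2(ii) gives $|e_n|=O_p(R^{-1/2})$ at $0$ and $\pm R_0$. For large $R$, this has small probability.

Lemma 2.2(iii) now gives $D_n(t)=O_p(1)$ for each $t\in U$. Since

$$D_n(t)=D_n(0)+tG_n(0)+\int_0^t\Big\{\int_0^se_nw_n-B_n(s)\Big\}ds,$$

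we also have $G_n(0)=O_p(1)$, and $D_n$ is tight.

*Identification of the limit.* Let $(B,\hat g,D)$ be a subsequential limit, and put $\mathcal I=Y+D$. Then $\mathcal I''=w\hat g$, $\hat g$ is convex and $D\ge0$. If $D>0$ on a compact interval, the approximating processes eventually have no touchpoint there, so $\hat g$ is affine on it. This proves conditions 1–3 of Definition 1.2.

Touchpoints are zeros of $D_n$. Condition 4 therefore follows from the portmanteau theorem once we prove the following: for $t_0\in U$ and $t_n\in U$ tending to an end of $U$, the event $A_n$ that there is no touchpoint between $t_0$ and $t_n$ has probability tending to zero. In (b) this is Lemma 4.3. In (a), consider the right end $c$ of $U$, and on $A_n$ let $I=(u,v)$ be the piece containing $(t_0,t_n)$.

Suppose that $c<\infty$. Lemma 2.2(i) gives $\sup_Ie_n\le O_p(1)$. Moreover, $v\to c$ in probability. Indeed, if $v>c+2\eta$, then Lemma 2.2(ii) bounds $e_n(c+\eta)$, and linear extrapolation bounds $\hat g_n(c+\eta)$, whereas $g_n(c+\eta)\to\infty$. By (2.2), for fixed $t\in(t_0,c)$,

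$$\int_t^c(s-t)\,dB_n(s)\le\Gamma_n(c-t)^2+o_p(1),\qquad\Gamma_n=O_p(1).$$

Suppose instead that $c=\infty$. Then $|I|\to\infty$, and Lemma 2.2(i) gives $\sup_Ie_n\le o_p(1)$. For fixed $t>t_0$, the inequality $D_n(t)\ge0$ yields

$$\int_{t_0}^t(t-s)\,dB_n(s)\le D_n(t_0)+(t-t_0)G_n(t_0)+o_p(1).$$

The limiting standard deviations of the left sides are of order $(c-t)^{3/2}$ and $t^{3/2}$, respectively. In both cases, Lemma 4.2 gives $P(A_n)\to0$.

Thus $\mathcal I$ is an invelope. By Proposition 2.4 it is determined by $B$, so all subsequential limits have the same law, and $\hat g_n\Rightarrow\hat g$.

If $D(0)=0$, then $D'(0)=0$, and $D\ge0$ gives $\int_0^t(t-s)\,dB=O(t^2)$ from above as $t\downarrow0$. By Lemma 4.2 this has probability zero. Hence $\hat g$ is almost surely affine near $0$. Convexity then gives joint convergence of $\hat g_n(0)$ and either one-sided derivative $\hat g_n'(0)$.

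*Non-degeneracy.* In (b), adding $h_0w\,dt$ to $dB$ adds $h_0(x_0+\cdot)$ to $\hat g$. This is a Cameron–Martin shift, because $\int h_0^2w\le1$. The law of $\hat g(0)$ is therefore equivalent to a non-trivial translate of itself, and cannot be a point mass.

In (a), there is a convex $g^*$ on $U$ that is affine near $0$ and satisfies $g^*(0)>0$ and $g^*-g\in L_2(U)$. If $g$ is not affine on $U$, replace it by its chord over a sufficiently large compact subinterval. Otherwise, $g=0$ on $U$ and some end of $U$ is finite; if it is the right end, take $g^*(t)=(1+t)_+$, and reflect if it is the left end.

Condition (H) also holds for $f=g^*$, with $B$ replaced by $B^*=B-\int_0^\cdot(g^*-g)$. The law of $B^*$ on $U$ is equivalent to that of Brownian motion. For fixed small $b$, the quantity $\Omega(0,b)$ computed from $B^*$ is therefore arbitrarily small with positive probability. Lemma 2.2(iv) gives $P(\hat g(0)>0)>0$.

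*Exhaustiveness.* Suppose that $h_0$ is not affine near $x_0$. Then $b_n\to0$, $\psi(b_n)=r_n$ for large $n$, and $nb_n=\sigma^2/r_n^2\to\infty$. With $\beta_n=b_n$, the functions $g_n$ are convex and non-negative, with $g_n(0)=0$ and $g_n(1)+g_n(-1)=1$.

A diagonal argument extracts from any subsequence a convex limit $g$ with values in $[0,\infty]$ that is finite on $(-1,1)$. Either $U\ne\mathbb R$ or $g(1)+g(-1)=1$, so $g\not\equiv0$. This proves Theorem 1.3.

Finally, $r_n\asymp n^{-1/2}$ in situation (b). Since $P(\hat g(0)\ne0)>0$ for every limit, the last assertion of Theorem 1.1 follows. □
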